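\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\bF}{\mathbb F}
\newcommand{\wI}{\I_\circ}
\newcommand{\bI}{\I_\bullet}
\newcommand{\bw}{w_\bullet}
\newcommand{\bs}{\mathbf r}
\newcommand{\vs}{\varsigma}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\tk}{\widetilde k}
\newcommand{\tfX}{\widetilde\Upsilon}
\newcommand{\tTD}{\widetilde T}
\newcommand{\tT}{\widetilde{\mathscr T}}
\newcommand{\tTT}{\widetilde{\mathbf T}}
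\newcommand{\tTa}[1]{\tTT'_{#1,-1}}
\newcommand{\tTb}[1]{\tTT''_{#1,+1}}
\newcommand{\si}{\sigma^\imath}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\ub}{\underline b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[A short construction of relative braid group symmetries]{A short construction of relative braid group symmetries on $\imath$quantum groups of Kac-Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Zhang constructed relative braid group symmetries on locally quasi-split $\imath$quantum groups of Kac-Moody type, treating three rank one types by separate recursive computations. We give one short proof for all three. The anti-involution of the rank one $\imath$quantum group has two extensions to the Drinfeld double. Applied to a single identity, they produce the two halves of the required intertwining relation. We also recover the higher rank formulas, the action on root vectors and the braid relations.
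\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The braid group of a Weyl group acts on the corresponding quantum group by Lusztig's automorphisms \cite{Lus94}. Kolb and Pellegrini \cite{KP11} conjectured a similar action of the relative braid group on the coideal subalgebra of a quantum symmetric pair. A convenient setting is the universal $\imath$quantum group $\tUi$, a subalgebra of the Drinfeld double $\tU$ attached to a Satake diagram $(\I=\wI\cup\bI,\tau)$.

Lu and Wang \cite{LW22} obtained such symmetries from Hall algebras when $\bI=\varnothing$ and all $c_{k,\tau k}$ are even. Wang and Zhang \cite{WZ23} settled the conjecture in finite type. They characterized each symmetry by an intertwining relation with a rank one quasi $K$-matrix $\tfX_i$, and verified it on a list of rank two diagrams. Zhang \cite{Z23} extended the construction to Kac-Moody type, for vertices $i\in\wI$ that are not joined to $\bI$ and are of one of the types
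\[
\text{(i) } \tau i=i,\qquad \text{(ii) } c_{i,\tau i}=0,\qquad \text{(iii) } c_{i,\tau i}=-1.
\]
To our knowledge this is the only proof in that generality. The later papers \cite{WZ25,CLPRW25} build on it.

\subsection{Goal}
The proof in \cite{Z23} fills three parallel sections. Each defines four recursive families of half root vectors and identifies every family with elements of $\tU$. Our goal is to prove the same theorem without these families.

The complete argument is Section~\ref{sec:main}, and it uses no lemma of \cite{Z23}. Its inputs are the objects in the statement: Lusztig's automorphisms, the quasi $K$-matrix and the anti-involution $\si$ of $\tUi$. The three types are distinguished only when we evaluate Lusztig's automorphisms on generators.

\subsection{Motivation}
Let $T$ be the rescaled Lusztig automorphism attached to $i$, and let $\cA$ be the rank one subalgebra of $\tUi$. For $j\neq i,\tau i$, the generator $B_j$ is a sum $F_j+G_j$ of a lowering and a raising part. The difficulty is to show that
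\[
\tfX_iT(B_j)\tfX_i^{-1}=\tfX_iT(F_j)\tfX_i^{-1}+T(G_j)
\]
lies in $\tUi$. Suppose for this sketch that $\bI=\varnothing$. An easy induction shows that
\begin{equation}\label{eq:idea}
T^{-1}(F_j)=\sum_s a_sF_ja'_s\qquad\text{for some } a_s,a_s'\in\cA .
\end{equation}
Two anti-homomorphisms on $\tU$ restrict to $\si$ on $\cA$. The first is $x\mapsto\tfX_i\sigma(x)\tfX_i^{-1}$, which fixes $F_j$. The second is an explicit anti-involution $\rho$ exchanging $F_j$ and $G_j$. They turn \eqref{eq:idea} into
\[
\tfX_iT(F_j)\tfX_i^{-1}=\sum_s\si(a'_s)F_j\si(a_s),\qquad
T(G_j)=\sum_s\si(a'_s)G_j\si(a_s).
\]
The sum of the right-hand sides is $\sum_s\si(a_s')B_j\si(a_s)\in\tUi$. The coefficients $a_s,a_s'$ never have to be computed.

\subsection{Main results}
The following is the main theorem of \cite{Z23}. The notation is recalled in Section~\ref{sec:pre}.

\begin{mainthm}[Theorem~\ref{thm:main}]\label{thm:A}
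For $i$ of type {\rm(i)--(iii)}, there are unique automorphisms $\tTa i,\tTb i$ of $\tUi$ such that, for all $x\in\tUi$,
\begin{align}
\tTa i(x)\,\tfX_i&=\tfX_i\,\tT'_{\bs_i,-1}(x),\label{eq:int1}\\
\tTb i(x)\,\tT''_{\bs_i,+1}(\tfX_i)^{-1}&=\tT''_{\bs_i,+1}(\tfX_i)^{-1}\,\tT''_{\bs_i,+1}(x).\label{eq:int2}
\end{align}
They are inverse to each other, and $\tTa i=\si\circ\tTb i\circ\si$.
\end{mainthm}

The method also gives Theorems B--D of \cite{Z23}, which we summarize as follows.

\begin{mainthm}[Theorems~\ref{thm:formulas}, \ref{thm:root} and \ref{thm:braid}]\label{thm:B}
For $j\in\wI\setminus\{i,\tau i\}$, the elements $\tTa i(B_j)$ and $\tTb i(B_j)$ are root vectors with closed divided power formulas. In types {\rm(i)} and {\rm(ii)}, $\tTa i$ sends root vectors to root vectors. The symmetries satisfy the relative braid relations.
\end{mainthm}

One computation is quoted for Theorem~\ref{thm:B}, as it is in \cite{Z23}: the solution in $\imath$divided powers of a three-term recursion in type (i), due to \cite{CLW21}. It plays no role in Theorem~\ref{thm:A}.

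\subsection{Related work}
The intertwining relations, the rank one formula and the commutation of $\tfX_i$ with $F_j$ and $T(G_j)$ come from \cite{WZ23}. We include the short proofs. The splitting of root vectors into halves is from \cite{Z23}, where conjugation by $\tfX_i$ combined with $\sigma$ is already applied to the lowering halves.

The map $\rho$ is a variant of Lusztig's anti-involution \cite[19.1.1]{Lus94}. Bao and Wang \cite[\S4.2]{BW18} studied how that anti-involution interacts with braid operators and $\imath$quantum groups; see also \cite[\S2.6]{Wat21}. Carlini \cite{Car23} used adjoint actions to shorten the proof of the $\imath$Serre relations. A case-by-case comparison of $\tTT_i(B_j)$ with Lusztig's root vectors appears in \cite{CLPRW25}, and a construction of the anti-involution through star products in \cite{KY26}. What appears to be new here is the use of both extensions of $\si$ on the one identity \eqref{eq:idea}.

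\subsection{Organization}
Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:main} proves Theorem~\ref{thm:A}. Sections~\ref{sec:formulas} and \ref{sec:braid} deduce Theorem~\ref{thm:B}.

\section{Preliminaries}\label{sec:pre}

\subsection{Drinfeld doubles}
Let $(c_{kl})_{k,l\in\I}$ be a symmetrizable generalized Cartan matrix, with Weyl group $W$, simple roots $\alpha_k$ and invariant form $(\alpha_k,\alpha_l)=d_kc_{kl}$. For $\lambda$ in the root lattice $\Z\I$, put $\lambda_k=(\alpha_k,\lambda)/d_k$. We work over the algebraic closure $\bF$ of $\mathbb Q(q)$ and set $q_k=q^{d_k}$.

The algebra $\tU$ is generated by $E_k$ of weight $\alpha_k$, $F_k$ of weight $-\alpha_k$, and invertible elements $K_k,K'_k$ of weight $0$. The relations are the quantum Serre relations together with
\[
K_kx=q_k^{\lambda_k}xK_k,\qquad K'_kx=q_k^{-\lambda_k}xK'_k,\qquad
[E_k,F_l]=\delta_{kl}\frac{K_k-K_k'}{q_k-q_k^{-1}},
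\]
where $x$ has weight $\lambda$. We write $\tU^+,\tU^-,\tU^0$ for the triangular parts. For $\mu=\sum n_k\alpha_k$, put $K_\mu=\prod K_k^{n_k}$ and $K'_\mu=\prod(K'_k)^{n_k}$. For $J\subset\I$, the generators indexed by $J$ generate a subalgebra $\tU_J$.

The anti-involution $\sigma$ fixes $E_k,F_k$ and exchanges $K_k,K'_k$. The involution $\omega$ exchanges $E_k,F_k$ and exchanges $K_k,K_k'$.

\subsection{Braid group action on $\tU$}
We use Lusztig's automorphisms $\tTD_k=\tTD''_{k,+1}$ in their form on $\tU$ \cite{Lus94,LW22}. With the usual divided powers and $l\ne k$,
\begin{gather*}
\tTD_k(K_\mu)=K_{s_k\mu},\qquad \tTD_k(K'_\mu)=K'_{s_k\mu},\\
\tTD_k(E_k)=-F_k(K'_k)^{-1},\qquad \tTD_k(F_k)=-K_k^{-1}E_k,\\
\tTD_k(E_l)=\sum_{r+s=-c_{kl}}(-q_k)^{-r}E_k^{(s)}E_lE_k^{(r)},\qquad
\tTD_k(F_l)=\sum_{r+s=-c_{kl}}(-q_k)^{r}F_k^{(r)}F_lF_k^{(s)}.
\end{gather*}
They satisfy the braid relations, which defines $\tTD_w$ for $w\in W$. The inverse of $\tTD_k$ is $\tTD'_{k,-1}=\sigma\tTD_k\sigma$. For $x$ of weight $\lambda$ we have
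\begin{equation}\label{eq:omega}
\omega\tTD_k(x)=(-q_k)^{\lambda_k}\,\tTD_k\,\omega(x),
\end{equation}
since both sides are multiplicative and agree on generators.

\subsection{Quantum symmetric pairs}
Fix a Satake diagram $(\I=\wI\cup\bI,\tau)$ in the sense of \cite[Definition~2.3]{Ko14}. In particular, $\tau$ is an involution preserving the form, $\bI$ is of finite type with longest element $\bw$, and $\bw\alpha_l=-\alpha_{\tau l}$ for $l\in\bI$. We let $\tau$ act on $\tU$ by permuting indices. For $k\in\wI$ put
\[
G_k=\tTD_{\bw}(E_{\tau k})K'_k,\qquad B_k=F_k+G_k,\qquad \tk_k=K_kK'_{\tau k}.
\]
Let $\cC$ be the subalgebra generated by $\tU_{\bI}$ and all $\tk_k^{\pm1}$. Then $\tUi$ is generated by $\cC$ and the $B_k$.

Set $\vs_k=-q^{-(\alpha_k,\alpha_k+\bw\alpha_{\tau k})/2}$ for $k\in\wI$. Choose square roots with $\vs_k^{1/2}=\vs_{\tau k}^{1/2}$, and put $\vs_l^{1/2}=1$ for $l\in\bI$. Let $\Psi$ be the automorphism that fixes $F_k$ and multiplies $E_k,K_k,K'_k$ by $\vs_k^{1/2}$. The rescaled symmetries are
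\[
\tT''_{w,+1}=\Psi^{-1}\tTD_w\Psi,\qquad \tT'_{w,-1}=\Psi^{-1}\sigma\tTD_w\sigma\Psi .
\]

\subsection{Quasi $K$-matrix}
Formal sums of weight vectors, with weights in a finite union of cones $\lambda+\N\I$, form an algebra $\widehat{\mathbf U}\supset\tU$. An identity $xX=Xy$, with $x,y\in\tU$ and $X$ a formal sum, is read weight by weight. We may therefore apply braid operators to it.

\begin{proposition}[{\cite{AV22}, \cite[\S3]{WZ23}}]\label{prop:K}
There is a unique $\tfX=\sum_{\mu\in\N\I}\tfX^\mu$, with $\tfX^\mu\in\tU^+_\mu$ and $\tfX^0=1$, that commutes with $\cC$ and satisfies $B_k\tfX=\tfX\sigma(B_k)$ for $k\in\wI$. One has $\tfX^\mu=0$ unless $\bw\tau\mu=\mu$. The formula $\si(x)=\tfX\sigma(x)\tfX^{-1}$ defines an anti-involution of $\tUi$, which fixes each $B_k$ and agrees with $\sigma$ on $\cC$.
\end{proposition}

We write $\tfX_i$ for the quasi $K$-matrix of the subdiagram $\bI\cup\{i,\tau i\}$.

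\section{The symmetries on $\tUi$}\label{sec:main}

\subsection{The main theorem}
Fix $i\in\wI$ of type (i)--(iii). Thus $J=\{i,\tau i\}$ is not joined to $\bI$, and $c:=c_{i,\tau i}$ is $2$, $0$ or $-1$. The relative reflection $\bs=\bs_i$ is the longest element of the Weyl group of $J$.

\begin{theorem}\label{thm:main}
For each $x\in\tUi$, the relations \eqref{eq:int1} and \eqref{eq:int2} have unique solutions $\tTa i(x),\tTb i(x)\in\tUi$. The resulting maps are mutually inverse automorphisms of $\tUi$, and $\tTa i=\si\circ\tTb i\circ\si$.
\end{theorem}

Quantum integers $[m]$ and divided powers, including those of operators, are now taken at $q_i$. Divided powers with negative exponent are zero. We abbreviate
\[
\vs=\vs_i=-q_i^{-1-c/2},\qquad \Upsilon=\tfX_i,\qquad
T=\tT'_{\bs,-1}=\Psi^{-1}\tTD_\bs^{-1}\Psi .
\]
As $\bs^2=1$, we have $T^{-1}=\tT''_{\bs,+1}=\sigma T\sigma$. Hence
\[
\vartheta:=\sigma T=T^{-1}\sigma
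\]
is an anti-involution of $\tU$. Put $g_k=E_{\tau k}K'_k$ for $k\in\I$, so that $B_k=F_k+g_k$ for $k\in J$. Let $\cA\subset\tU_J$ be the subalgebra generated by $B_k,\tk_k^{\pm1}$ for $k\in J$.

By Proposition~\ref{prop:K}, the weights of $\Upsilon$ are $\tau$-invariant elements of $\N J$. So $\Upsilon$ commutes with $\cC$, and with $F_j$ for $j\notin J$. The anti-homomorphism $\hs\colon\tU\to\widehat{\mathbf U}$ given by $\hs(x)=\Upsilon\sigma(x)\Upsilon^{-1}$ therefore satisfies
\begin{equation}\label{eq:hs}
\hs=\si\ \text{ on }\cA\text{ and }\cC,\qquad \hs(F_j)=F_j\quad(j\notin J).
\end{equation}

\subsection{Rank one formulation}
For $k\in J$ define $k^*$ by $\bs\alpha_k=-\alpha_{k^*}$. Thus $k^*=\tau k$ in type (iii), and $k^*=k$ otherwise. In type (iii) the defining formulas give $\tTD_{\tau k}(F_k)=\tTD_k^{-1}(F_{\tau k})$, and likewise for $E$. That is,
\begin{equation}\label{eq:A2}
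\tTD_k\tTD_{\tau k}(F_k)=F_{\tau k},\qquad \tTD_k\tTD_{\tau k}(E_k)=E_{\tau k}\qquad(c=-1).
\end{equation}
Consequently, in every type,
\begin{equation}\label{eq:Tr}
\tTD_\bs(F_k)=-K_{k^*}^{-1}E_{k^*},\qquad \tTD_\bs(E_k)=-F_{k^*}(K'_{k^*})^{-1}\qquad(k\in J).
\end{equation}

\begin{lemma}\label{lem:rank1}
The anti-involution $\vartheta$ preserves $\cA$ and $\cC$.
\end{lemma}

\begin{proof}
The map $T$ fixes $\tU_{\bI}$. It multiplies any $\tk_l$ by a scalar and by powers of $\tk_i,\tk_{\tau i}$. It remains to treat $B_k$ for $k\in J$. By \eqref{eq:Tr} and $\vs^2=q_i^{-2-c}$,
\begin{align*}
\vartheta(F_k)&=-K_{k^*}^{-1}E_{k^*}=-q_i^{-c}\,\tk_{k^*}^{-1}g_{\tau k^*},\\
\vartheta(g_k)&=T^{-1}(K_kE_{\tau k})=-\vs^2K_{k^*}^{-1}F_{\tau k^*}(K'_{\tau k^*})^{-1}=-q_i^{-c}\,\tk_{k^*}^{-1}F_{\tau k^*}.
\end{align*}
Hence $\vartheta(B_k)=-q_i^{-c}\tk_{k^*}^{-1}B_{\tau k^*}\in\cA$.
\end{proof}

\subsection{Higher rank formulation}
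Fix $j\in\wI\setminus J$ and write $\alpha=-c_{ij}$, $\beta=-c_{\tau i,j}$. Let $\cM=\cA F_j\cA$ be the $\cA$-subbimodule of $\tU$ generated by $F_j$. We show that $\vartheta(F_j)\in\cM$.

For $k\in J$ and $y$ of weight $\lambda$, define
\[
D_k(y)=yF_k-q_i^{\lambda_k}F_ky,\qquad D'_k(y)=K_k^{-1}(yE_k-E_ky).
\]
These are the right adjoint actions of $F_k$ and $E_k$. The defining relations of $\tU$ give
\begin{equation}\label{eq:DD}
D'_kD_l(y)-D_lD'_k(y)=\delta_{kl}[\lambda_k]\,y,\qquad D'_k(F_j)=0 .
\end{equation}
Since $yg_k-q_i^{\lambda_k}g_ky=[y,E_{\tau k}]K'_k$, we also have
\begin{equation}\label{eq:DB}
D_k(y)=yB_k-q_i^{\lambda_k}B_ky-q_i^{\lambda_k+c}\,\tk_{\tau k}D'_{\tau k}(y).
\end{equation}
Let $V_m$ be the span of the elements $D_{k_1}\cdots D_{k_m}(F_j)$, with $V_{-1}=0$, and put $V=\sum_mV_m$.

\begin{lemma}\label{lem:M}
We have $\vartheta(F_j)\in V\subset\cM$. Explicitly,
\begin{equation}\label{eq:low}
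\vartheta(F_j)=\tTD_\bs(F_j)=
\begin{cases}
D_i^{(\alpha)}F_j&\text{in type {\rm(i)}},\\
D_i^{(\alpha)}D_{\tau i}^{(\beta)}F_j&\text{in type {\rm(ii)}},\\
D_i^{(\beta)}D_{\tau i}^{(\alpha+\beta)}D_i^{(\alpha)}F_j&\text{in type {\rm(iii)}}.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:DD}, $D'_kV_m\subset V_{m-1}$. So \eqref{eq:DB} gives $V_{m+1}\subset\cA V_m\cA+\cA V_{m-1}$, and $V\subset\cM$ by induction.

For $y,z$ of weights $\lambda,\nu$, induction on $m$ gives
\begin{align*}
D_k^{(m)}(y)&=\sum_{r+s=m}(-1)^rq_i^{r(\lambda_k-m+1)}F_k^{(r)}yF_k^{(s)},\\
D_k^{(m)}(yz)&=\sum_{r+s=m}q_i^{r(\nu_k-s)}D_k^{(r)}(y)D_k^{(s)}(z).
\end{align*}
By the first formula and the Serre relations, the equalities
\[
\tTD_k(y)=D_k^{(\lambda_k)}(y),\qquad D_k^{\lambda_k+1}(y)=0
\]
hold for $y=F_l$ with $l\neq k$. By the second formula they pass to products. Thus they hold for every weight vector in the algebra generated by the $F_l$, $l\ne k$.

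This proves \eqref{eq:low} for $\tTD_\bs(F_j)$ in types (i) and (ii). In type (iii), it shows that $S=\tTD_{\tau i}\tTD_i$ sends $F_j$ to $D_{\tau i}^{(\alpha+\beta)}D_i^{(\alpha)}F_j$. By \eqref{eq:A2} we have $SD_{\tau i}=D_iS$, so $\tTD_\bs(F_j)=S(D_{\tau i}^{(\beta)}F_j)=D_i^{(\beta)}S(F_j)$. Finally, $\vartheta(F_j)=\tTD_\bs(F_j)$ because $\Psi$ is the identity on $\tU^-$.
\end{proof}

\subsection{Intertwining properties}
We now introduce the second extension of $\si|_\cA$.

\begin{lemma}\label{lem:rho}
There is an anti-involution $\rho$ of $\tU$ such that, for $k\in\I$,
\[
\rho(F_k)=g_k,\quad \rho(E_k)=(K'_k)^{-1}F_{\tau k},\quad \rho(K_k)=K_{\tau k},\quad \rho(K'_k)=K'_{\tau k}.
\]
It agrees with $\si$ on $\cA$, and $\rho\vartheta(F_j)=T(g_j)$.
\end{lemma}

\begin{proof}
The formulas send weight $\lambda$ to weight $-\tau\lambda$, so they respect the commutation relations with $K_k,K_k'$. The relation for $[E_k,F_l]$ is respected because
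\[
[\rho(F_l),\rho(E_k)]=q^{(\alpha_l-\alpha_k,\alpha_{\tau k})}[E_{\tau l},F_{\tau k}]K'_l(K'_k)^{-1}.
\]
For a monomial $y=F_{k_1}\cdots F_{k_m}$ of weight $-\mu$, moving the $K'$ to the right gives
\begin{equation}\label{eq:rhoy}
\rho(y)=q^{-N(\mu)}\sigma\tau\omega(y)K'_\mu,\qquad
2N(\mu)=(\mu,\tau\mu)-\sum_s(\alpha_{k_s},\alpha_{\tau k_s}).
\end{equation}
Likewise $\rho(x)=q^{N(\mu)}K'_{-\mu}\sigma\tau\omega(x)$ for a monomial $x$ of weight $\mu$ in the $E_k$. Since $N(\mu)$ depends only on $\mu$, the Serre relations are respected. So $\rho$ is well defined.

We have $\rho(g_k)=F_k$ and $\rho(\tk_k)=\tk_{\tau k}$. It follows that $\rho^2=1$ and that $\rho=\si$ on $\cA$.

Let $\mu=\bs\alpha_j$, and let $n$ be the height of $\mu-\alpha_j\in\N J$. As $\bs$ commutes with $\tau$, we have $(\mu,\tau\mu)=(\alpha_j,\alpha_{\tau j})$, and so $q^{-N(\mu)}=q_i^{nc/2}$. Iterating \eqref{eq:omega} gives $\omega\tTD_\bs(F_j)=(-q_i)^n\tTD_\bs(E_j)$. Hence, by \eqref{eq:rhoy},
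\[
\rho\vartheta(F_j)=q_i^{nc/2}(-q_i)^n\,\tTD_\bs^{-1}(E_{\tau j})K'_\mu=\vs^{-n}\,\tTD_\bs^{-1}(g_j).
\]
This element lies in $\tU^+_{\tau\mu}K'_\mu$, where $\Psi$ acts by $\vs^n$ times its eigenvalue on $g_j$. It therefore equals $\Psi^{-1}\tTD_\bs^{-1}\Psi(g_j)=T(g_j)$.
\end{proof}

The black vertices enter only through the linear map
\[
\pi(x)=\tTD_{\bw}(x)\,K'_{\alpha_j-\bw\alpha_j},\qquad\text{for which }\ \pi(g_j)=G_j .
\]
Since $J$ is not joined to $\bI$, the automorphism $\tTD_{\bw}$ fixes $\tU_J$ pointwise and commutes with $\tTD_\bs$. It also commutes with $\Psi$, which does not rescale the generators indexed by $\bI$. The factor $K'_{\alpha_j-\bw\alpha_j}\in\tU_{\bI}$ commutes with $\tU_J$ and is fixed by $T$. Thus \emph{$\pi$ is a map of $\tU_J$-bimodules that commutes with $T$.}

\begin{lemma}\label{lem:G}
The element $T(G_j)$ equals $\pi\rho\vartheta(F_j)$ and commutes with $\Upsilon$.
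\end{lemma}

\begin{proof}
We have $T(G_j)=\pi T(g_j)$, so the first claim follows from Lemma~\ref{lem:rho}. For the second, it suffices to show that $g_j$ commutes with each $T^{-1}(\Upsilon^\mu)$. By \eqref{eq:Tr}, this element is a polynomial in the $F_k(K'_k)^{-1}$, $k\in J$, and
\[
g_j\cdot F_k(K'_k)^{-1}=q^{(\alpha_j-\alpha_{\tau j},\alpha_k)}F_k(K'_k)^{-1}\cdot g_j .
\]
The total power of $q$ is $1$, because the weight $\bs\mu$ is $\tau$-invariant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Consider the algebra homomorphism
\[
\Phi=\hs\vartheta\colon\tU\to\widehat{\mathbf U},\qquad \Phi(x)=\Upsilon T(x)\Upsilon^{-1}.
\]
By Lemma~\ref{lem:rank1} and \eqref{eq:hs}, $\Phi$ preserves $\cA$ and $\cC$ and equals $\si\vartheta$ on them.

For $j\in\wI\setminus J$, define a linear map on $\cM=\cA F_j\cA$ by
\[
b(y)=\hs(y)+\pi\rho(y).
\]
Both $\hs$ and $\rho$ restrict to $\si$ on $\cA$. Therefore
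\begin{equation}\label{eq:b}
b(F_j)=B_j,\qquad b(aya')=\si(a')\,b(y)\,\si(a)\quad(a,a'\in\cA,\ y\in\cM),
\end{equation}
and so $b(\cM)=\cA B_j\cA$. Since $\vartheta(F_j)\in\cM$ by Lemma~\ref{lem:M}, Lemma~\ref{lem:G} gives
\begin{equation}\label{eq:key}
\Phi(B_j)=\hs\vartheta(F_j)+T(G_j)=b(\vartheta F_j)\in\cA B_j\cA .
\end{equation}
Thus $\Phi(\tUi)\subset\tUi$.

We next find the inverse. By Lemmas~\ref{lem:rank1} and \ref{lem:M}, $\vartheta$ preserves $\cM$. For $y=aF_ja'$, equations \eqref{eq:b} and \eqref{eq:key} give
\[
b(\vartheta y)=\si\vartheta(a)\,\Phi(B_j)\,\si\vartheta(a')=\Phi(aB_ja')=\Phi\si b(y).
\]
That is,
\begin{equation}\label{eq:equiv}
\Phi\si\circ b=b\circ\vartheta\qquad\text{on }\cM .
\end{equation}
As $\vartheta^2=1$, the algebra endomorphism $(\Phi\si)^2$ of $\tUi$ fixes $B_j=b(F_j)$. It also fixes $\cA$ and $\cC$ pointwise, since $\Phi\si=\si\vartheta\si$ there. Hence $(\Phi\si)^2=1$. So $\Phi$ restricts to an automorphism $\tTa i$ of $\tUi$, with inverse $\tTb i:=\si\tTa i\si$.

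Relation \eqref{eq:int1} says exactly that $\tTa i(x)=\Phi(x)$. For $x,z\in\tUi$, applying $T$ shows that $z\,T^{-1}(\Upsilon^{-1})=T^{-1}(\Upsilon^{-1})\,T^{-1}(x)$ is equivalent to $T(z)\Upsilon^{-1}=\Upsilon^{-1}x$, that is, to $\Phi(z)=x$. So $\tTb i(x)$ is the unique solution of \eqref{eq:int2}. \qed

\section{Higher rank formulas and root vectors}\label{sec:formulas}

\subsection{Definitions of root vectors}
Keep $i$ and $j$ as above, and put $\ub=\si\circ b$. By \eqref{eq:b}, $\ub\colon\cM\to\tUi$ is the $\cA$-bimodule map sending $F_j$ to $B_j$. By \eqref{eq:key} and \eqref{eq:equiv},
\begin{equation}\label{eq:TT}
\tTa i(B_j)=b(\vartheta F_j),\qquad \tTb i(B_j)=\ub(\vartheta F_j),\qquad \tTa i\circ\ub=b\circ\vartheta .
\end{equation}
We call \emph{root vectors} the images under $b$ and $\ub$ of
\[
D_i^{(m)}F_j,\qquad D_i^{(m_1)}D_{\tau i}^{(m_2)}F_j,\qquad D_i^{(m_1)}D_{\tau i}^{(m_2)}D_i^{(m_3)}F_j
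\]
in types (i), (ii), (iii) respectively. We denote them by $b_m,\ub_m$, by $b_{m_1,m_2},\ub_{m_1,m_2}$, and so on.

If $y$ has weight $\lambda$ and $D'_ky=0$, then \eqref{eq:DD} gives
\begin{equation}\label{eq:sl2}
D'_kD_k^{(m)}y=[\lambda_k-m+1]D_k^{(m-1)}y,\qquad
(D'_k)^{(u)}D_k^{(\lambda_k)}y=D_k^{(\lambda_k-u)}y,
\end{equation}
the second formula for $\lambda_k\ge0$. Applying $\ub$ to \eqref{eq:DB} and using \eqref{eq:sl2} produces the recursions from which the root vectors of \cite{Z23} are computed, so the two notions agree. In type (i), for example, $\ub_{-1}=0$, $\ub_0=B_j$ and
\begin{equation}\label{eq:rec}
[m+1]\ub_{m+1}=\ub_mB_i-q_i^{\alpha-2m}B_i\ub_m-q_i^{\alpha-2m+2}[\alpha-m+1]\tk_i\ub_{m-1}.
\end{equation}

\subsection{A divided power formulation}
In types (ii) and (iii), $B_k^{(r)}$ is the usual divided power. In type (i), for $\bar p\in\Z/2\Z$, the $\imath$divided powers are defined by $B^{(0)}_{i,\bar p}=1$ and
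\[
B_iB^{(r)}_{i,\bar p}=[r+1]B^{(r+1)}_{i,\bar p}+\delta_{\bar r,\bar p}\,q_i[r]\,\tk_iB^{(r-1)}_{i,\bar p}.
\]
All summation indices below are nonnegative.

\begin{theorem}\label{thm:formulas}
In types {\rm(i), (ii), (iii)} respectively, $\tTb i(B_j)$ equals
\begin{align*}
\ub_\alpha&=\sum_{r+s=\alpha}(-q_i)^rB^{(r)}_{i,\bar p}B_jB^{(s)}_{i,\overline{p+\alpha}}\\
&\qquad+\sum_{u\ge1}\sum_{\substack{r+s+2u=\alpha\\ \bar r=\bar p}}(-1)^{r+u}q_i^{r+2u}B^{(r)}_{i,\bar p}B_jB^{(s)}_{i,\overline{p+\alpha}}\,\tk_i^u,\\
\ub_{\alpha,\beta}&=\sum_{r,s,u}(-1)^{r+s+u}q_i^{r(1-u)+s(u+1)+u}\,
\tk_{\tau i}^uB_i^{(r)}B_{\tau i}^{(s)}B_jB_{\tau i}^{(\beta-s-u)}B_i^{(\alpha-r-u)},\\
\ub_{\beta,\alpha+\beta,\alpha}&=\sum_{r,s,t,u,v}(-1)^{r+s+t+u+v}q_i^{t(1-2v)+s(v-2u+1)+r(u+1)+uv-\binom u2-\binom v2}\\
&\qquad\times\tk_{\tau i}^vB_i^{(t)}\tk_i^uB_{\tau i}^{(s)}B_i^{(r)}B_jB_i^{(\alpha-u-r)}B_{\tau i}^{(\alpha+\beta-v-u-s)}B_i^{(\beta-v-t)}.
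\end{align*}
The element $\tTa i(B_j)$ equals $b_\alpha$, $b_{\alpha,\beta}$ or $b_{\beta,\alpha+\beta,\alpha}$. It is obtained by reversing each product and exchanging $\tk_i$ with $\tk_{\tau i}$.
\end{theorem}

\begin{proof}
By \eqref{eq:low} and \eqref{eq:TT}, only the closed formulas for $\ub$ need proof.

In type (i) we quote \cite[Theorem~6.2]{CLW21} with $n=e=1$. It states that \eqref{eq:rec} is solved by explicit sums $\widetilde y_{i,j;1,m,\bar p,\bar t,1}$ of products of $\imath$divided powers, with the same initial values. The sum for $m=\alpha$ is the one displayed.

Now let $\tau i\ne i$. For $k\in J$ and $y$ of weight $\lambda$, we claim that
\begin{equation}\label{eq:string}
D_k^{(m)}y=\sum_{r+s+u=m}(-1)^{r+u}q_i^{e_m(r,u)}\,\tk_{\tau k}^uB_k^{(r)}\big((D'_{\tau k})^{(u)}y\big)B_k^{(s)},
\end{equation}
where $e_m(r,u)=(r+u)(\lambda_k-m+1)+(c-1)ru+c\binom{u+1}2$. Assume this for $m$ and all $y$, and apply \eqref{eq:DB} to $D_k^{(m)}y$. Here $D'_{\tau k}$ commutes with $D_k$ and adds $c$ to $\lambda_k$, and $B_k\tk_{\tau k}=q_i^{c-2}\tk_{\tau k}B_k$. For $r+s+u=m+1$, the three terms of \eqref{eq:DB} therefore contribute the coefficient
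\[
(-1)^{r+u}q_i^{e_{m+1}(r,u)}\big(q_i^{r+u}[s]+q_i^{-s-u}[r]+q_i^{r-s}[u]\big).
\]
The expression in parentheses is $[m+1]$, which proves \eqref{eq:string}.

Expand \eqref{eq:low} by \eqref{eq:string}, starting with the outermost operator, and evaluate the powers of $D'$ by \eqref{eq:sl2}. In type (ii) the two steps have $\lambda_k-m=0$ and $u$. They give the exponents $r+u-ru$ and $s(u+1)$. In type (iii) the three steps have $\lambda_k-m=0$, $v$ and $u$. They give the exponents
\[
t(1-2v)-\tbinom v2,\qquad s(v-2u+1)+uv-\tbinom u2,\qquad r(u+1).
\]
Finally apply $\ub$, which replaces $F_j$ by $B_j$.
\end{proof}

\subsection{The symmetry $\tTa i$ and root vectors}

\begin{theorem}\label{thm:root}
In every type, $\tTa i$ maps $\ub(V)$ onto $b(V)$. In types {\rm(i)} and {\rm(ii)} respectively, for $m,m_1,m_2\geq0$,
\[
\tTa i(\ub_m)=b_{\alpha-m},\qquad \tTa i(\ub_{m_1,m_2})=b_{\alpha-m_1,\beta-m_2}.
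\]
\end{theorem}

\begin{proof}
From $\vartheta(F_k)=-K_{k^*}^{-1}E_{k^*}$ and $(\bs\lambda)_{k^*}=-\lambda_k$, we get $\vartheta D_k=D'_{k^*}\vartheta$. As $\vartheta(F_j)\in V$, the involution $\vartheta$ preserves $V$. In type (i), \eqref{eq:low} and \eqref{eq:sl2} give
\[
\vartheta(D_i^{(m)}F_j)=(D'_i)^{(m)}D_i^{(\alpha)}F_j=D_i^{(\alpha-m)}F_j .
\]
In type (ii) the same computation applies to $\tau i$ and then to $i$, since $D'_k$ commutes with $D_{\tau k}$. Now use $\tTa i\circ\ub=b\circ\vartheta$.
\end{proof}

\section{Relative braid relations}\label{sec:braid}

Let $i,j$ be vertices of types (i)--(iii) in different $\tau$-orbits, and suppose that $\bs_i\bs_j$ has finite order $m_{ij}$. We use three standard facts.
\begin{itemize}
\item[(a)] In each of the two equal products $\bs_i\bs_j\cdots=\bs_j\bs_i\cdots$ with $m_{ij}$ factors, the lengths in $W$ add \cite{Lus03}.
\item[(b)] If $\ell(ws_k)>\ell(w)$, then $\tTD_w(E_k)\in\tU^+$ \cite[40.1.2]{Lus94}.
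\item[(c)] If $\mu\ne0$, an element of $\tU^+_\mu$ commuting with all $F_k$ is zero \cite[1.2.15, 3.1.6, 33.1.3]{Lus94}.
\end{itemize}
Lusztig states (b) and (c) in the quotient by all $K_kK_k'-1$. They lift to $\tU$, because the quotient map is injective on each homogeneous component for the grading $\deg E_k=\deg K_k=\deg K'_k=\alpha_k$, $\deg F_k=0$.

\begin{theorem}\label{thm:braid}
We have $\tTa i\tTa j\cdots=\tTa j\tTa i\cdots$, with $m_{ij}$ factors on each side. The same holds for $\tTb i,\tTb j$, and for the conjugates of both pairs by the bar involution of $\tUi$.
\end{theorem}

\begin{proof}
The other relations are conjugates of the first. Call its two sides $\Phi_1,\Phi_2$, and put $w=\bs_i\bs_j\cdots$ and $L=\{i,\tau i,j,\tau j\}$. Iterating \eqref{eq:int1} gives $\Phi_s(x)X_s=X_s\tT'_{w,-1}(x)$ for $s=1,2$, where
\[
X_1=\tfX_i\cdot\tT'_{\bs_i,-1}(\tfX_j)\cdot\tT'_{\bs_i\bs_j,-1}(\tfX_i)\cdots
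\]
and $X_2$ has $i,j$ exchanged. Products of this kind were introduced in \cite{DK19}. By (a) and (b), $Y=X_1X_2^{-1}$ is a sum of elements $Y^\mu\in\tU^+_\mu$ over $\mu\in\N L$, with $Y^0=1$. Since $\Phi_1\Phi_2^{-1}$ is conjugation by $Y$, it suffices to prove $Y=1$.

Let $\cA_L$ be generated by $B_k,\tk_k^{\pm1}$ for $k\in L$. By Lemma~\ref{lem:rank1} and \eqref{eq:key}, the two symmetries and their inverses preserve $\cA_L$. Moreover $\rho=\si$ on $\cA_L$, since $B_k=F_k+g_k$ for $k\in L$. For $k\in L$, put
\[
x=YB_kY^{-1}-B_k=[Y,B_k]\,Y^{-1}\in\cA_L .
\]
As $[\tU^+,F_k]\subset\tU^+\tU^0$, the weights of $x$ lie in $\N\I$. In the identity $\rho(x)=\tfX\sigma(x)\tfX^{-1}$, the left side then has weights in $-\N\I$ and the right side has weights in $\N\I$. So $x$ has weight zero, and $x=[Y^{\alpha_k},F_k]=t(K_k-K'_k)$ for a scalar $t$. The weight zero part of the same identity reads $t(K_{\tau k}-K'_{\tau k})=t(K'_k-K_k)$. Hence $t=0$.

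Thus $Y$ commutes with $B_k$ for all $k\in L$. If $Y\ne1$, take a nonzero $Y^\mu$ of least positive height. The component of $[Y,B_k]$ of weight $\mu-\alpha_k$ is $[Y^\mu,F_k]$. So $Y^\mu$ commutes with $F_k$ for $k\in L$, and it clearly does for $k\notin L$. This contradicts (c).
\end{proof}

\end{document}
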